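\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}
\title{Curvature Release without a Saxion Condensate\\ in the KSVZ Axion Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Peccei--Quinn field displaced by curvature during inflation normally ends in radial (saxion) oscillations, which decay into axion dark radiation. A slower transition to radiation domination was recently found to lower this radiation by a factor of about $28$. We show that in the same quartic KSVZ model the condensate can be removed completely, in a shorter time and at the same isocurvature amplitude. We construct a nearly coasting history with a monotone equation of state, solve the nonlinear field equation on it exactly, and prove that the field stops at its vacuum. Two parameters of the history must be tuned. For the reference couplings the transition lasts $1.17$ e-folds. Saxions created from linear vacuum fluctuations then give $\Delta N_{\rm eff}\lesssim1.1\times10^{-8}$, against $4.4\times10^{-3}$ from the condensate in the slowest history tabulated before, so thermal production becomes the leading source. We also bound the duration of any such transition with monotone equation of state and radius. Our history attains the sharp bound in the limit of large displacement.
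\end{abstract}

\section{Introduction}

The QCD axion arises from the Peccei--Quinn (PQ) solution of the strong CP problem~\cite{PQ}. When the PQ symmetry is broken during inflation, fluctuations of the axion angle become dark-matter isocurvature. They are smaller if the PQ radius exceeds its vacuum value at that time~\cite{Linde91}, which a coupling to spacetime curvature can arrange. The radius must later return to the vacuum, and it generally oscillates when it does. The oscillations can amplify axion fluctuations~\cite{Resonance}, and their decay produces dark radiation~\cite{MQS}.

Graham and Racco~\cite{GR} found quartic models and reheating histories in which the amplification is harmless. Samtani and Sengupta~\cite{SS} then computed the surviving condensate and its decay in the Kim--Shifman--Vainshtein--Zakharov (KSVZ) model~\cite{KSVZ}. They integrated the field equations for a logistic equation of state of width $\Delta$. Raising $\Delta$ from $0.20$ to $0.50$ at fixed couplings lowered $\Delta N_{\rm eff}$ from $0.12$ to $0.0044$. This leaves open how small the abundance can be made, and how long the transition must last.

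A slow transition acts through adiabatic suppression, which Linde proposed for moduli~\cite{Linde96}. It generally leaves a remainder, including a contribution excited at the end of inflation~\cite{NTY,KKN}. Recent proposals for controlling the radial motion instead alter the PQ sector, using a sextic interaction~\cite{KSY}, an intermediate vacuum~\cite{LS} or a curved field space~\cite{Tadepalli}.

Here we keep the Lagrangian and the inflaton reconstruction of Ref.~\cite{SS} and change only the shape of the transition. We find a history in which the field makes a single swing that ends at rest in the vacuum. Cancelling an oscillation with two timed steps goes back to Smith's posicast control~\cite{Smith}, and related protocols are known as shortcuts to adiabaticity~\cite{STA}. In our problem the oscillator is strongly nonlinear, and the same expansion history fixes both its force and its friction. To our knowledge, the exact solution and the duration bound below are new. All our results are analytic, and our numerical values follow from the displayed formulas.

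Section~\ref{sec:model} specifies the model. Section~\ref{sec:exact} gives the exact solution, and Section~\ref{sec:duration} bounds the duration. Section~\ref{sec:radiation} evaluates the remaining radiation. Sections~\ref{sec:discussion} and \ref{sec:conclusions} contain the limitations and conclusions. The appendices treat smooth backgrounds, fluctuations and the limit of large displacement.

\section{The axion model}
\label{sec:model}

We use the conventions of Ref.~\cite{SS}. The Universe is spatially flat, $N=\ln a$, a prime denotes $d/dN$, and $\epsilon_H=-H'/H$. The Ricci scalar is $R=6(2-\epsilon_H)H^2$. The PQ field is a spectator with
\begin{equation}
 \mathcal L=|\partial\Phi|^2-\lambda_\Phi\left(|\Phi|^2-\frac{f_a^2}{2}\right)^2+2\xi R|\Phi|^2,\qquad \xi>0,
\end{equation}
and the vacuum saxion mass is $m_s=\sqrt{2\lambda_\Phi}f_a$. The homogeneous field $\Phi=X/\sqrt2$ obeys
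\begin{equation}
 \ddot X+3H\dot X+\left[\lambda_\Phi(X^2-f_a^2)-2\xi R\right]X=0.
 \label{eq:eom}
\end{equation}
We treat inflation as de Sitter expansion at rate $H_*$, since $\epsilon_H<10^{-10}$ during slow roll in the reference histories. The field starts at rest at the inflationary minimum $f_*$. We define
\begin{equation}
 f_*^2=f_a^2+\frac{24\xi H_*^2}{\lambda_\Phi},\qquad r=\frac{f_*}{f_a},\qquad \nu=\sqrt{1+12\xi}.
\end{equation}
The primordial angular power $(H_*/2\pi f_*)^2$ is common to all the histories we compare.

A \emph{monotone release of duration $D$} is a history in which $\epsilon_H$ is nondecreasing, equals $0$ for $N<0$ and equals $2$ for $N>D$. Jumps are allowed. Since $R=0$ afterwards, no condensate remains if
\begin{equation}
 X(D)=f_a,\qquad X'(D)=0.
 \label{eq:rest}
\end{equation}
The profile $\epsilon_H=2/(1+e^{-N/\Delta})$ of Ref.~\cite{SS} is also monotone, but has infinite tails. We assign it only the time $2\Delta\ln9$ that it takes to rise from $10\%$ to $90\%$ of its final value.

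For numerical comparisons we take the benchmarks of that paper. They have $H_*=1.8\times10^9\,$GeV, $f_a=10^{14}\,$GeV and $\xi=1$, with the quartic couplings A, B and C listed in Table~\ref{tab:duration}.

\section{PQ field evolution after inflation}
\label{sec:exact}

We introduce dimensionless conformal variables,
\begin{equation}
 d\tau=\frac{H_*dt}{a},\qquad \chi=\frac{\sqrt{\lambda_\Phi}\,aX}{H_*},\qquad
 h=\frac{aH}{H_*},\qquad m=\frac{\sqrt{\lambda_\Phi}f_a}{H_*},
\end{equation}
with $\tau=0$ at $N=0$. They satisfy $m^2(r^2-1)=2(\nu^2-1)$. Consider the history
\begin{equation}
 h^2=1+4b\,e^{D}\sinh N\,\sinh(D-N),\qquad b=\frac{m^2}{2\nu^2},\qquad 0\le N\le D,
 \label{eq:history}
\end{equation}
preceded by inflation and followed by radiation domination, with $H$ continuous. Our main result is the following. \emph{Whenever
\begin{equation}
 r\geq\exp\bigl(\pi/\sqrt{6\xi}\bigr),
 \label{eq:condition}
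\end{equation}
there is a duration $0<D<\ln r$ for which Eq.~\eqref{eq:history} is a monotone release, $X$ decreases strictly during the release, and Eq.~\eqref{eq:rest} holds exactly.} For $\xi=1$ it suffices that $r\geq3.61$.

We first check the equation of state for any $0<D\le\ln r$. Equation~\eqref{eq:history} is equivalent to
\begin{equation}
 h^2=1+b+c-ba^2-\frac{c}{a^2},\qquad c=be^{2D}.
 \label{eq:family}
\end{equation}
This function is positive and concave in $N$, so $\ln h$ is concave and $\epsilon_H=1-(\ln h)'$ increases. It runs from $1-\kappa_0$ to $1+\kappa_0$, where
\begin{equation}
 \kappa_0=b(e^{2D}-1)\leq b(r^2-1)=1-\nu^{-2}.
\end{equation}
Both jumps of $\epsilon_H$ are therefore upwards, and the release is monotone. We also have $1\le h^2\le1+b(e^D-1)^2<2$, with $h=1$ at both ends.

In the conformal variables, Eq.~\eqref{eq:eom} reads
\begin{equation}
 \chi_{\tau\tau}+\chi^3=\left(\nu^2\frac{a_{\tau\tau}}{a}+m^2a^2\right)\chi.
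 \label{eq:conformal}
\end{equation}
Differentiating $a_\tau^2=a^2h^2$ gives $a_{\tau\tau}/a=1+b+c-2ba^2$. The value of $b$ was chosen so that the two terms proportional to $a^2$ cancel. During the release the equation is thus autonomous,
\begin{equation}
 \chi_{\tau\tau}+\chi^3=\mu\chi,\qquad
 \mu=\nu^2(1+b+c)=1+\frac{\chi_i^2+\chi_f^2}{2}.
 \label{eq:duffing}
\end{equation}
Here $\chi_i=rm$ is the initial value of $\chi$, and $\chi_f=me^D\le\chi_i$ is the value it must reach at $N=D$.

Let $w=\chi_\tau/\chi$, so that $X_\tau/X=w-h$. The field starts at rest, which means $w=1$ at $\chi=\chi_i$. The first integral of Eq.~\eqref{eq:duffing} then factorizes,
\begin{equation}
 w^2=\mu-\frac{\chi^2}{2}-\frac{\chi_i^2\chi_f^2}{2\chi^2}
 =1+\frac{(\chi_i^2-\chi^2)(\chi^2-\chi_f^2)}{2\chi^2}.
 \label{eq:orbit}
\end{equation}
The required final state, $\chi=\chi_f$ with $w=1$, therefore lies on the same orbit as the initial state. The turning points of this orbit are
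\begin{equation}
 \chi_\pm=\frac{\alpha\pm\beta}{\sqrt2},\qquad
 \alpha^2=1+\frac{(\chi_i+\chi_f)^2}{2},\qquad
 \beta^2=1+\frac{(\chi_i-\chi_f)^2}{2}.
\end{equation}
As in conformal preheating~\cite{GKLS}, the motion is elliptic. It is $\chi=\chi_+\operatorname{dn}[\chi_+(\tau-\tau_+)/\sqrt2]$, with squared modulus $1-\chi_-^2/\chi_+^2$ and with $\tau_+$ the time of the first maximum.

The variable $\chi$ rises from $\chi_i$ to $\chi_+$, falls to $\chi_->0$, and rises to $\chi_f$. Between the two ends of this path, Eq.~\eqref{eq:orbit} gives $w<1$ on the rising parts, while $w\le0$ on the falling part. Since $h\geq1$, the physical radius $X$ decreases strictly along it.

It remains to make the field reach $\chi_f$ when the release ends. Equations~\eqref{eq:duffing} and \eqref{eq:orbit} imply
\begin{equation}
 w_\tau=\frac{\chi_i^2\chi_f^2-\chi^4}{2\chi^2},\qquad
 w_\tau^2=(\alpha^2-w^2)(\beta^2-w^2).
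\end{equation}
Along the path, $w$ falls from $1$ to $-\beta$ and returns to $1$. Equating the conformal duration $\tau_D$ of the release to this travel time $\mathcal T$ gives one equation for $D$,
\begin{equation}
 \tau_D\equiv\int_0^D\frac{dN}{h}
 \;=\;\mathcal T\equiv2\int_{-\beta}^{1}\frac{dw}{\sqrt{(\alpha^2-w^2)(\beta^2-w^2)}}.
 \label{eq:timing}
\end{equation}
Both sides are continuous on $0\le D\le\ln r$, as the substitution $w=\beta\sin\varphi$ shows for $\mathcal T$. At $D=0$ we have $\tau_D=0<\mathcal T$. At $D=\ln r$ we have $\beta=1$ and $\alpha^2-1=2\chi_i^2>48\xi$, so Eq.~\eqref{eq:condition} gives
\begin{equation}
 \mathcal T\leq\frac{2\pi}{\sqrt{\alpha^2-1}}<\frac{\pi}{\sqrt{12\xi}}\leq\frac{\ln r}{\sqrt2}<\tau_D.
\end{equation}
Equation~\eqref{eq:timing} therefore has a root with $0<D<\ln r$, which completes the proof.

The mechanism is simplest when $f_a$ is neglected. The history is then a coasting stage, $a\propto t$, and
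\begin{equation}
 \chi=\sqrt2\,\nu\operatorname{sech}(\nu\tau-\delta),\qquad \tanh\delta=1/\nu.
\end{equation}
For every $\lambda_\Phi$, $\xi$ and $H_*$, a step from inflation to coasting gives the field exactly the energy needed to approach the origin without crossing it. The terms proportional to $b$ and $c$ make it stop at $f_a$ instead, and the curvature is switched off at that moment. Table~\ref{tab:duration} shows that $\epsilon_H$ departs from unity by less than $3\%$ in the benchmarks.

\begin{table}[t]
\centering
\begin{tabular}{lcccccc}
\toprule
Benchmark & $\lambda_\Phi$ & $r$ & $\kappa_0$ & $D$ & $D_\infty$ & Lower bound\\
\midrule
A & $3\times10^{-11}$ & 16.1 & 0.026 & 1.054 & 1.046 & 0.82\\
B & $10^{-11}$ & 27.9 & 0.011 & 1.169 & 1.165 & 0.94\\
C & $3\times10^{-12}$ & 50.9 & 0.0044 & 1.297 & 1.295 & 1.07\\
\bottomrule
\end{tabular}
\caption{Releases that leave no condensate. The last three columns give, in e-folds, the root of Eq.~\eqref{eq:timing}, the asymptotic value \eqref{eq:Dinf} and the bound \eqref{eq:lower}. As a check, B has $\alpha=3.993$ and $\beta=3.225$, and both sides of Eq.~\eqref{eq:timing} equal $1.167$.}
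\label{tab:duration}
\end{table}

The jumps are not essential. Appendix~\ref{app:background} proves that the cancellation remains exact for smooth monotone histories arbitrarily close to Eq.~\eqref{eq:history}. Each of them is generated by a canonical inflaton that transfers energy to radiation.

\section{Minimum duration of curvature release}
\label{sec:duration}

We now ask whether a different history could be much faster. Define
\begin{equation}
 S(x)=\frac{\sinh\nu x}{\nu},\qquad C(x)=\cosh\nu x-S(x)=\frac{\cosh(\nu x-\delta)}{\cosh\delta}.
\end{equation}
\emph{For any monotone release during which $X$ is nonincreasing and $X\geq f_a$,}
\begin{equation}
 f_*\leq e^D\left[X(D)\,C(D)+|X'(D)|\,S(D)\right].
 \label{eq:general}
\end{equation}
A short release must thus leave either a large displacement or a large velocity. In particular, Eq.~\eqref{eq:rest} requires
\begin{equation}
 e^DC(D)\geq r.
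 \label{eq:lower}
\end{equation}

To prove this, we set
\begin{equation}
 W=-\frac{X'}{X}\geq0,\qquad q=\frac{\lambda_\Phi(X^2-f_a^2)}{H^2}\geq0,\qquad \kappa=1-\epsilon_H,
\end{equation}
and define $g=(W-1)^2-\nu^2+q/2$. Equation~\eqref{eq:eom} can be written in two equivalent forms,
\begin{align}
 W'&=(W-1)^2-\nu^2+q-\kappa(12\xi+W),\label{eq:W1}\\
 W'&=\nu^2-(W-1)^2+2g-\kappa(12\xi+W).\label{eq:W2}
\end{align}
Combining these with $q'=2(1-\kappa-W)q-2W\lambda_\Phi f_a^2/H^2$, we find
\begin{equation}
 g'=2(W-1-\kappa)\,g-W\left(2\nu^2\kappa+\frac{\lambda_\Phi f_a^2}{H^2}\right).
 \label{eq:g}
\end{equation}
Initially $W=0$ and $q=24\xi$, so $g(0)=0$.

Because $\kappa$ is nonincreasing, there is an $N_1\in[0,D]$ with $\kappa\geq0$ before $N_1$ and $\kappa\le0$ after it. Before $N_1$ the source in Eq.~\eqref{eq:g} is nonpositive, so $g\le0$. Equation~\eqref{eq:W2} then gives $W'\le\nu^2-(W-1)^2$. The solution of the corresponding equality that starts at zero is
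\begin{equation}
 W_0(N)=1+\frac{C'(N)}{C(N)}<1+\nu.
\end{equation}
Integrating $W\le W_0$ yields $f_*\le X(N_1)e^{N_1}C(N_1)$.

After $N_1$, Eq.~\eqref{eq:W1} gives the same differential inequality in the reversed time $D-N$. Comparing with the solution that starts from $W(D)$, and writing $N_2=D-N_1$, we obtain
\begin{equation}
 X(N_1)\le X(D)\,e^{N_2}\left[C(N_2)+W(D)S(N_2)\right].
\end{equation}
The function $\ln C$ is convex and vanishes at zero, so $C(N_1)C(N_2)\le C(D)$. Moreover, $C(N_1)S(N_2)\le\cosh(\nu N_1)S(N_2)\le S(D)$. Multiplying the two estimates proves Eq.~\eqref{eq:general}.

The durations in Table~\ref{tab:duration} exceed this bound by less than a quarter of an e-fold. At large displacement the gap can be closed. Appendix~\ref{app:asymptotics} shows that, as $r\to\infty$ at fixed $\xi$, our solution has $D=D_\infty+o(1)$, where
\begin{equation}
 D_\infty=\frac{1}{1+\nu}\ln\left[\frac{4\nu^2}{(\nu-1)^2}\,\frac{f_*}{f_a}\right].
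 \label{eq:Dinf}
\end{equation}
It also shows that every monotone release with nonincreasing $X$ that satisfies Eq.~\eqref{eq:rest} has $D\geq D_\infty-o(1)$. The history \eqref{eq:history} is therefore asymptotically the fastest in this class, including the constant term.

\section{Saxion decay and dark radiation}
\label{sec:radiation}

Without a condensate, saxions are still created from vacuum fluctuations. Let $\mathcal N=a^3n_s/H_*^3$ be their comoving number before decay. For a subdominant nonrelativistic population with total width $\Gamma_s$ and axion branching fraction $B_{aa}$, the final ratio of axion to visible radiation is~\cite{SS}
\begin{equation}
 \frac{\rho_{a,\rm rel}}{\rho_v}\simeq B_{aa}\,\frac{m_sn_s}{3M_{\rm P}^2H^2}\sqrt{\frac{\pi H}{2\Gamma_s}}.
\end{equation}
The right-hand side is evaluated during radiation domination at $H\gg\Gamma_s$, and $M_{\rm P}$ is the reduced Planck mass. After our release $a^2H=e^DH_*$, so
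\begin{equation}
 \Delta N_{\rm eff}\simeq\frac{43}{7}\left(\frac{10.75}{106.75}\right)^{1/3}
 B_{aa}\sqrt{\frac{\pi}{2\Gamma_s}}\;\frac{m_sH_*^{3/2}}{3M_{\rm P}^2}\;e^{-3D/2}\mathcal N.
\end{equation}
We keep the KSVZ decay parameters of Ref.~\cite{SS}, $B_{aa}=0.642$ and $\Gamma_s=\lambda_\Phi m_s/(16\pi B_{aa})$. For the benchmarks this becomes
\begin{equation}
 \Delta N_{\rm eff}\simeq3.75\times10^{-13}\left(\frac{10^{-11}}{\lambda_\Phi}\right)^{1/4}e^{-3D/2}\mathcal N.
 \label{eq:Neff}
\end{equation}
We can test this conversion on the logistic histories, for which $a^2H\to H_*$ and the exponential is absent. The actions reported for $\Delta=0.20$ and $0.50$ correspond to $\mathcal N=3.36\times10^{11}$ and $1.21\times10^{10}$. Equation~\eqref{eq:Neff} gives $0.126$ and $0.0045$, close to the published $0.12$ and $0.0044$.

Appendix~\ref{app:fluctuations} bounds the linear fluctuations on the exact background, starting from the inflationary vacuum. For $\xi\geq1/24$, the saxion number summed over all momenta satisfies
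\begin{equation}
 \mathcal N\le\mu^{3/2}\left[2+0.15\,e^{2\sqrt\mu D}\ln\left(1+\frac{2\mu}{\chi_f^2}\right)\right].
 \label{eq:number}
\end{equation}
For the transverse field $Y=\sqrt2\,\mathrm{Im}\,\Phi$, we use the diagnostic $\mathcal V_{\rm band}=\langle Y^2\rangle_{\rm band}/(\pi^2f_a^2)$ of Ref.~\cite{SS}. The band is $0.1\le k\le10$, with comoving momenta measured in units of $H_*$. At all $N\geq0$,
\begin{equation}
 \mathcal V_{\rm band}\le\frac{H_*^2}{4\pi^4f_a^2}\,\frac{\chi_+^4}{\chi_i^2\chi_-^2}\int_{0.1}^{10}d\ln k\,(1+2k^2).
 \label{eq:variance}
\end{equation}

\begin{table}[t]
\centering\small
\begin{tabular}{lccccccc}
\toprule
 & & & \multicolumn{3}{c}{Upper bounds for Eq.~\eqref{eq:history}} & \multicolumn{2}{c}{Ref.~\cite{SS}, $\Delta=0.20$}\\
\cmidrule(lr){4-6}\cmidrule(lr){7-8}
 & $\mu$ & $\chi_f^2$ & $\mathcal N$ & $\mathcal V_{\rm band}$ & $\Delta N_{\rm eff}$ & $\max\mathcal V_{\rm band}$ & $\Delta N_{\rm eff}$\\
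\midrule
A & 13.43 & 0.762 & $6.1\times10^4$ & $3.6\times10^{-9}$ & $3.6\times10^{-9}$ & $9.2\times10^{-8}$ & 0.033\\
B & 13.18 & 0.320 & $1.6\times10^5$ & $8.4\times10^{-9}$ & $1.1\times10^{-8}$ & $7.6\times10^{-4}$ & 0.12\\
C & 13.07 & 0.124 & $4.5\times10^5$ & $2.2\times10^{-8}$ & $3.3\times10^{-8}$ & cutoff & ---\\
\bottomrule
\end{tabular}
\caption{Bounds from Eqs.~\eqref{eq:Neff}--\eqref{eq:variance}, rounded upwards. Both $\Delta N_{\rm eff}$ columns exclude thermal production. In Ref.~\cite{SS}, benchmark C reaches $\mathcal V_{\rm band}=10^{-2}$, where the linear evolution is stopped.}
\label{tab:radiation}
\end{table}

Table~\ref{tab:radiation} collects the results. For the couplings of B, the logistic history with $\Delta=0.50$ has a rise time of $2.20$ e-folds and gives $\Delta N_{\rm eff}=0.0044$~\cite{SS}. Our entire release takes $1.17$ e-folds, and its nonthermal radiation is smaller by a factor of at least about $4\times10^5$. It is even shorter than the $1.32$ e-fold rise time for $\Delta=0.30$, which gives $\Delta N_{\rm eff}=0.041$. Benchmark C stays more than five orders of magnitude below the fluctuation cutoff.

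An imperfect release leaves a small displacement $s=X-f_a$. In the harmonic approximation during radiation domination, $u=a^{3/2}s$ obeys $\ddot u+(m_s^2+3H^2/4)u=0$. Since the frequency decreases, the energy of this oscillator cannot grow. The residual condensate therefore satisfies
\begin{equation}
 \mathcal N_{\rm cond}\le\frac{e^{3D}}{2m_sH_*^3}
 \left[\left(\dot s+\frac32Hs\right)^2+\left(m_s^2+\frac34H^2\right)s^2\right]_{N=D}.
\end{equation}
Ending the release late by $\delta N$ gives $\dot s=12\xi(1-\kappa_0)Hf_a\,\delta N$ and $s=0$, to first order. Stopping the field at the wrong radius gives $s=s_0$ and $\dot s=0$. For B, these two errors separately produce
\begin{equation}
 \Delta N_{\rm eff}\lesssim0.19\,(\delta N)^2,\qquad
 \Delta N_{\rm eff}\lesssim5\times10^{-3}\,(s_0/f_a)^2.
 \label{eq:errors}
\end{equation}

\section{Discussion}
\label{sec:discussion}

The cancellation is tuned. Equation~\eqref{eq:rest} imposes two conditions, which we meet by choosing $c$ and $D$. At large $r$, the stopping value of $\chi$ scales as $\sqrt c$, and Eq.~\eqref{eq:Tlarge} gives the change in the stopping time. A fractional error in $c$ therefore shifts the stopping radius by $s_0/f_a\simeq(1+1/\nu)\,\delta c/(2c)$. In B, $c=0.012$, and an error $\delta c$ changes the initial value of $\epsilon_H$ by $-\delta c$. By Eq.~\eqref{eq:errors}, an error of $10^{-3}$ in this value or of $0.01$ e-fold in the timing gives $\Delta N_{\rm eff}\lesssim2\times10^{-5}$. The required accuracy in $\epsilon_H$ increases with $r$. We have not bounded the abundance for errors that take the field out of the harmonic regime.

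As in Ref.~\cite{SS}, we prescribe the expansion and reconstruct the inflaton from it. We do not supply a microscopic interaction that selects this history. We also use the tree-level potential, omitting the thermal and loop forces that were found to be small there for these couplings. The homogeneous result is exact for Eq.~\eqref{eq:eom}, whereas the fluctuation bounds hold within linear theory.

Our bounds concern the radiation generated by the release. The bath also produces saxions at much lower temperatures. Ref.~\cite{SS} estimates their energy fraction at decay in B as $2.1\times10^{-4}c_s$, with an undetermined collision coefficient $c_s$. This corresponds to $\Delta N_{\rm eff}\sim5\times10^{-4}c_s$, and for $c_s$ of order unity it dominates the total in our history.

The duration bounds assume that both $\epsilon_H$ and $X$ are monotone. They do not cover an oscillating curvature or a field that rebounds before it settles.

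\section{Conclusions}
\label{sec:conclusions}

A curvature-displaced quartic PQ field can reach its vacuum without leaving a saxion condensate. For every displacement satisfying Eq.~\eqref{eq:condition}, the nearly coasting history \eqref{eq:history} achieves this exactly, at fixed couplings and primordial angular power. In the three benchmarks it lasts at most $1.3$ e-folds, and the saxions created from the vacuum contribute $\Delta N_{\rm eff}\lesssim3.3\times10^{-8}$. Among releases with monotone equation of state and radius, the shortest duration at large displacement is given by Eq.~\eqref{eq:Dinf}.

The dark-radiation abundance thus depends on the shape of the transition as well as on its length. A limit on $\Delta N_{\rm eff}$ cannot by itself require a release longer than the durations in Table~\ref{tab:duration}. It would be useful to find a reheating model in which a short coasting stage arises dynamically.

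\appendix

\section{Background construction and smooth histories}
\label{app:background}

We use the Poincar\'e--Miranda theorem~\cite{Kulpa}. A continuous map $(F_1,F_2)$ from a rectangle to $\mathbb R^2$ has a zero if $F_1$ has opposite signs on one pair of opposite sides and $F_2$ has opposite signs on the other pair.

The function $\tau_D-\mathcal T$ is real analytic on $0<D<\ln r$ and has opposite signs near the two ends. It therefore has an isolated zero $D_0$ at which it changes sign. Take $c=be^{2D}+\gamma$ in Eq.~\eqref{eq:family}, with $(D,\gamma)$ near $(D_0,0)$. These releases are still monotone, and they still have constant $\mu=\nu^2(1+b+c)$.

Near the final point of the orbit, we use as phase-space coordinates the energy $E=\chi_\tau^2/2+\chi^4/4-\mu\chi^2/2$ and the time since the last minimum of $\chi$. Let $F_1$ and $F_2$ be the differences in these coordinates between the actual final state and the vacuum state $(\chi,\chi_\tau)=(ma,mah)$. With $y=e^{2D}$, the two energies are
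\begin{equation}
 E=-\frac{\nu^2c\chi_i^2}{2},\qquad
 E_{\rm vac}=-\frac{m^2}{2}\left\{(\nu^2-1)\left[(1+b+c)y-by^2\right]+c\right\}.
\end{equation}
Their difference is
\begin{equation}
 F_1=-12\xi\nu^2\left[1-b(y-1)\right]\gamma,
\end{equation}
which has the sign of $-\gamma$. On $\gamma=0$ we have $F_2=\tau_D-\mathcal T$. The sign conditions thus hold strictly on a small rectangle that is sufficiently thin in $\gamma$.

Now convolve $\epsilon_H$ with a smooth nonnegative kernel of unit integral supported in $(0,\eta)$. The result is a smooth monotone release of duration $D+\eta$, and $\int|\delta\epsilon_H|\,dN\le2\eta$. The equations for $(X,X',H)$ are affine in $\epsilon_H$. By Gr\"onwall's inequality, the state at $N=D+\eta$ converges uniformly on the rectangle to the unsmoothed final state as $\eta\to0$. The strict signs persist for small $\eta$, so some smooth history ends exactly at rest in the vacuum.

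To realize it, we follow the reconstruction of Ref.~\cite{SS}. Set $L=\epsilon_H/2$ and assign a fraction $L^2$ of the energy to radiation. The Friedmann and continuity equations determine a canonical inflaton $\sigma$, its potential and the rate $Q$ of energy transfer to radiation,
\begin{equation}
 \begin{gathered}
 \sigma'^2=4M_{\rm P}^2L(1-L),\qquad V_\sigma=M_{\rm P}^2H^2(1-L)(3+L),\\
 Q=6M_{\rm P}^2H^3L\left[L'+2L(1-L)\right].
 \end{gathered}
\end{equation}
All three are nonnegative because $0\le L\le1$ and $L'\geq0$.

\section{Bounds on the fluctuations}
\label{app:fluctuations}

We multiply each fluctuation by $a$ and normalize its mode function as $\psi\to e^{-ik\tau}/\sqrt{2k}$ in the far past, up to a phase. During inflation, $a=1/(1-\tau)$ and $\chi=\chi_ia$. After the release, $a=e^D(1+\tau-\tau_D)$ and $\chi=ma$.

\subsection{Transverse modes}

The transverse equation is $\psi_{\tau\tau}+(k^2-\chi_{\tau\tau}/\chi)\psi=0$. Hence $\vartheta=\psi/\chi$ obeys $\vartheta_{\tau\tau}+2w\vartheta_\tau+k^2\vartheta=0$, and
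\begin{equation}
 \mathcal E_k=|\vartheta_\tau|^2+k^2|\vartheta|^2,\qquad
 \frac{d\mathcal E_k}{d\tau}=-4w|\vartheta_\tau|^2.
\end{equation}
The de Sitter solution $\psi=(1+ia/k)e^{-ik\tau}/\sqrt{2k}$ gives $\mathcal E_k(0)=(1+2k^2)/(2k\chi_i^2)$.

The ratio $G=\mathcal E_k/\mathcal E_k(0)$ can grow only while $\chi$ falls. It is at most $1$ before the maximum, at most $(\chi_+/\chi)^4$ during the fall, and at most $(\chi_+/\chi_-)^4$ afterwards. In the last stage $\chi/a\le\chi_-$, because $X$ is nonincreasing. Thus $(\chi/a)^2G\le\chi_+^4/\chi_-^2$ for all $\tau\geq0$. The variance of $Y$ per unit $\ln k$ is $H_*^2k^3(\chi/a)^2|\vartheta|^2/(2\pi^2)$, and $k^2|\vartheta|^2\le\mathcal E_k$ gives Eq.~\eqref{eq:variance}.

After the release, $|\psi_\tau|^2+k^2|\psi|^2$ is constant. At $\tau_D$ we have $\psi_\tau=\chi_f(\vartheta_\tau+\vartheta)$, so this constant is at most $\chi_f^2(1+1/k)^2\mathcal E_k(\tau_D)$. The late energy density of the axion waves therefore satisfies
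\begin{equation}
 a^4\rho_{\theta,\rm band}\le\frac{H_*^4}{8\pi^2}\,\frac{\chi_f^2\chi_+^4}{\chi_i^2\chi_-^4}\int_{0.1}^{10}d\ln k\,(1+k)^2(1+2k^2).
\end{equation}
It contributes less than $10^{-15}$ to $\Delta N_{\rm eff}$ in each benchmark.

\subsection{Radial modes}

We use a geometric form of the bounds on Bogoliubov coefficients due to Visser and to Boonserm and Visser~\cite{Visser}. For $\psi_{\tau\tau}+\omega^2\psi=0$, the variable $Z=i\psi_\tau/\psi$ has positive real part by the Wronskian condition, and it obeys $Z_\tau=i(Z^2-\omega^2)$. Since $\omega^2$ is real, the evolution acts on $iZ$ by real M\"obius transformations. It therefore preserves the hyperbolic distance $d$ with line element $|dZ|/\mathrm{Re}\,Z$.

Let $Z_0(\tau)$ be any reference path in the right half-plane that agrees with $Z$ initially. The triangle inequality gives
\begin{equation}
 d(Z,Z_0)\le\Lambda\equiv\int d\tau\,\frac{|Z_{0,\tau}-i(Z_0^2-\omega^2)|}{\mathrm{Re}\,Z_0},
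 \label{eq:Lambda}
\end{equation}
where each jump of $Z_0$ adds its hyperbolic length. For real $Z_0$, $\Lambda$ is at most the total variation of $\ln Z_0$ plus $\int d\tau\,|Z_0^2-\omega^2|/Z_0$. The occupation number obeys
\begin{equation}
 n_k+\frac12=\frac{|\psi_\tau|^2+\omega^2|\psi|^2}{2\omega}=\frac12\cosh d(Z,\omega).
\end{equation}
If $Z_0/\omega\to1$ at late times, the final occupation is thus at most $\sinh^2(\Lambda/2)$.

For radial modes $\omega^2=k^2+M^2$. Linearizing Eq.~\eqref{eq:conformal} gives
\begin{equation}
 M^2=\begin{cases}
 2(\chi_i^2-1)a^2,&\tau<0,\\
 3\chi^2-\mu,&0<\tau<\tau_D,\\
 2\chi_f^2(1+\tau-\tau_D)^2,&\tau>\tau_D.
 \end{cases}
\end{equation}
Both jumps equal $1+(\chi_i^2-\chi_f^2)/2>0$, and $\chi_i^2>1$ for $\xi\geq1/24$. Since $\chi_+^2<2\mu$, the function $M^2$ rises from zero to a maximum below $5\mu$, falls to a minimum above $-\mu$, and then rises without bound. Let $\tau_1>\tau_D$ be the time at which it reaches $2\mu$.

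For $\tau>\tau_1$ we take $Z_0=\omega-i\zeta$, with $\zeta=\omega_\tau/(2\omega)$. The integrand in Eq.~\eqref{eq:Lambda} is
\begin{equation}
 \frac{|\zeta^2-\zeta_\tau|}{\omega}=\frac{2\chi_f^2}{\omega^3}\left|\frac{5M^2}{4\omega^2}-\frac12\right|\le\frac{3\chi_f^2}{2\omega^3}.
\end{equation}
Its integral is at most $\frac34\sqrt2\chi_f/(k^2+2\mu)$. The jump from $\omega$ to $\omega-i\zeta$ at $\tau_1$ adds at most $\frac12\sqrt2\chi_f/(k^2+2\mu)$. Since $\mu\geq1+\chi_f^2\geq2\chi_f$, this late stage contributes less than $\mu/(k^2+2\mu)$ to $\Lambda$.

For $k^2\geq2\mu$ we take $Z_0=\omega$ before $\tau_1$. With $x=\mu/k^2\le1/2$, this gives
\begin{equation}
 \Lambda\le\ln\frac{1+5x}{1-x}+\frac12\ln(1+2x)+x\le8x.
\end{equation}
Convexity of $\sinh$ implies $n_k\le(2x\sinh2)^2<53x^2$. These modes contribute less than $2\mu^{3/2}$ to $\mathcal N=\int dk\,k^2n_k/(2\pi^2)$.

For $k^2<2\mu$ we take $Z_0^2=k^2+\max(M^2,\mu)$ during the release and $Z_0=\omega$ at other times before $\tau_1$. The frequency mismatch contributes at most $2\sqrt\mu\,\tau_D\le2\sqrt\mu D$. The function $Z_0^2-k^2$ rises from zero to at most $5\mu$, falls to at least $\min(\mu,2\chi_f^2)\geq\chi_f^2$, and rises to $2\mu$. Hence
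\begin{equation}
 n_k\le\frac{e^\Lambda}{4}
 \le\frac{e^{1/2+2\sqrt\mu D}}{4}\,\frac{(k^2+5\mu)\sqrt{k^2+2\mu}}{k(k^2+\chi_f^2)}
 \le\frac{5.8\,\mu^{3/2}e^{2\sqrt\mu D}}{k(k^2+\chi_f^2)}.
\end{equation}
Integrating up to $k=\sqrt{2\mu}$ and using $5.8/(4\pi^2)<0.15$ proves Eq.~\eqref{eq:number}.

In the benchmarks, saxions with $k\ll10^6$ are nonrelativistic when they decay, as Eq.~\eqref{eq:Neff} assumes. The choice $Z_0=\omega$ also gives $n_k=O(\mu^2/k^4)$ for transverse modes. Each e-fold of large momenta in either field thus carries a relativistic energy fraction of at most order $\mu^2H_*^2/M_{\rm P}^2\sim10^{-16}$. This tail comes from the idealized jumps and is cut off when they are smoothed.

\section{The limit of large displacement}
\label{app:asymptotics}

We fix $\xi$ and let $r\to\infty$, so that $m\to0$ and $\chi_i^2\to2(\nu^2-1)$.

\subsection{Duration of the exact solution}

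Any root of Eq.~\eqref{eq:timing} obeys $D\le\sqrt2\,\mathcal T\le2\pi/\sqrt{\chi_i\chi_f}$. If $\chi_f$ stayed bounded away from zero along a sequence, $D$ would be bounded and $\chi_f=me^D$ would tend to zero, a contradiction. Thus $\chi_f\to0$, and $\alpha$ and $\beta$ equal $\nu+O(\chi_f)$.

The part of $\mathcal T$ with $w<0$ is $(2/\alpha)K(\beta/\alpha)$, where $K$ is the complete elliptic integral. Using $K(z)=\ln(4/\sqrt{1-z^2})+o(1)$ as $z\to1$, and adding the part with $w>0$, we find
\begin{equation}
 \nu\mathcal T=\ln\frac{8\nu^2}{\chi_i\chi_f}+\ln\frac{\nu+1}{\nu-1}+o(1).
 \label{eq:Tlarge}
\end{equation}
In particular $D=O(|\ln\chi_f|)$. Since $h^2-1\le\chi_f^2/(2\nu^2)$, it follows that $\tau_D=D+o(1)$. Substituting $\chi_i\chi_f=\chi_i^2e^D/r$ in Eq.~\eqref{eq:Tlarge} gives $D=D_\infty+o(1)$.

\subsection{The sharp lower bound}

Consider any sequence of monotone releases with nonincreasing $X$ that satisfy Eq.~\eqref{eq:rest}. We may assume $D\le D_\infty$, since otherwise there is nothing to prove. Equation~\eqref{eq:lower} implies $D\to\infty$. The two comparisons in Section~\ref{sec:duration} give $0\le W<1+\nu$ throughout, and
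\begin{equation}
 I\equiv\int_0^D(1+\nu-W)\,dN=(1+\nu)D-\ln r\le I_\infty\equiv2\ln\frac{2\nu}{\nu-1}.
\end{equation}
We must show that $I\to I_\infty$.

Let $\eta=|\kappa(D/2)|\le1$. If $\kappa(D/2)>0$, then $\kappa\geq\eta$ and $g\le0$ on the first half of the release. There Eq.~\eqref{eq:W2} gives $W'\le\nu^2-12\xi\eta-(W-1)^2$. If $\kappa(D/2)<0$, Eq.~\eqref{eq:W1} gives the same inequality in reversed time on the second half. Since $W$ vanishes at both ends, in either case $W\le1+\sqrt{\nu^2-12\xi\eta}$ on half of the interval. Hence $I\geq3\xi\eta D/\nu$, which forces $\eta\to0$.

Now fix a length $\ell$. Once $D>2\ell$, monotonicity gives $\kappa\geq-\eta$ on $[0,\ell]$. Equation~\eqref{eq:g} and the bounds on $W$ and $\kappa$ then imply $g\le K_\ell\eta$ there, with $K_\ell$ depending only on $\ell$ and $\nu$. By Eq.~\eqref{eq:W2} and comparison, $W\le W_0(N)+o(1)$ on this interval. On $[D-\ell,D]$ we have $\kappa\le\eta$, and Eq.~\eqref{eq:W1} similarly gives $W\le W_0(D-N)+o(1)$. Therefore
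\begin{equation}
 \liminf I\geq2\int_0^\ell(1+\nu-W_0)\,dN=2\left[\nu\ell-\ln C(\ell)\right].
\end{equation}
The right-hand side tends to $I_\infty$ as $\ell\to\infty$. This proves $D\geq D_\infty-o(1)$.

\end{document}
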